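# On Confining Crashes without Long Waits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the dining philosophers problem, on asynchronous networks with undetectable crashes, with the optimal failure locality 2 and a response time that does not depend on the number of processes. On a $(\Delta+1)$-coloured graph of maximum degree $\Delta$, our deterministic algorithm responds in time $O(\Delta^3)$, and in time $O(\Delta^2)$ if at most $\Delta$ nearby processes crash during the wait.

## 1. Introduction

This paper investigates to what extent conflicts over shared resources can be resolved locally. We consider the dining philosophers problem in its general form [Dij71, Lyn81]. Processes are the vertices of a graph, each of them wants to eat from time to time, and neighbours may not eat simultaneously. Messages travel along the edges. There are no clocks, and a crashed process cannot be told apart from a slow one.

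A solution can be local in two senses. First, its *response time*, the time a hungry process has to wait, should depend on the maximum degree $\Delta$ rather than on the number $n$ of processes. Second, a crash should starve only processes close to it. The radius of the affected region is called the *failure locality* [CS95]. For deterministic algorithms it is at least 2 [CS96, TB94].

Each of these aims has been met, but at the expense of the other.

| | failure locality | response time |
|---|---|---|
| Choy and Singh [CS95] | 4 | $O(\Delta^2)$ |
| Choy and Singh [CS95] | 3 | exponential in $\Delta$ |
| Tsay and Bagrodia [TB94] | 2 | $O(n^2)$; $O(n)$ without crashes |
| Attiya, Kogan and Welch [AKW10] | 2 | $O(n)$ |
| this paper | 2 | $O(\Delta^3)$; $O(\Delta^2)$ with at most $\Delta$ nearby crashes |

To our knowledge, it has been open since the 1990s whether failure locality 2 is compatible with a response time independent of $n$, even on graphs of bounded degree. We show that it is. Like [CS95], we assume that a proper colouring of the graph is given. Without one, and with identifiers from $\{1,\dots,N\}$, we obtain response time $O(\log^* N+\Delta^4)$. The price is paid in communication: hungry processes poll their surroundings, and messages carry unbounded counters.

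The difficulty is that fast algorithms make newcomers wait for processes that are themselves waiting, and such waiting spreads the effect of a crash. We let a process stand in line several times over, each time under a different hypothesis about which processes around it have come to a halt. A wrong hypothesis is refuted quickly, and until then does no harm to those who were passed on account of it. Only $\Delta^2+1$ hypotheses are needed at any one time.

## 2. Basic Notions

A *conflict graph* is a finite undirected graph without isolated vertices. Its vertices are *processes*, and $\Delta$ is its maximum degree. The *vicinity* of a process $p$ consists of the other processes within distance 2 of $p$; it has at most $\Delta^2$ members. Processes have distinct identifiers and know their neighbours. Each process also knows its own *colour*, taken from $\{1,\dots,\chi\}$, and neighbours have different colours. Such a colouring exists with $\chi=\Delta+1$.

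A process is *thinking*, *hungry* or *eating*; initially it is thinking. There are four kinds of *events*: a thinking process becomes hungry, a process receives a message, an eating process ends its meal and resumes thinking, or a process crashes. In an event of the first three kinds the process takes an atomic, deterministic step, prescribed by the algorithm. In this step it may send finitely many messages to neighbours and, if hungry, may begin a meal. After a crash no further events occur at the process.

**Definition 2.1.** An *execution* is a finite or infinite sequence of events, consistent with the algorithm, in which

- only messages sent earlier are received, each at most once,
- every message is received, unless its sender or its receiver crashes, and
- every meal ends, unless the eater crashes.

Messages may overtake each other, and any number of processes may crash. Time is not available to the algorithm; it serves only to measure performance.

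**Definition 2.2.** Let $d>0$. A *timing* of an execution, with bound $d$, assigns strictly increasing real times to its events, finitely many in each bounded interval, such that

- a message sent at time $t$ is received by $t+d$ or never, and in the latter case its sender or receiver has crashed by $t+d$;
- a meal begun at time $t$ ends by $t+d$ or never, and in the latter case the eater has crashed by $t+d$.

There is no lower bound on any delay.

**Observation 2.3.** Every execution has a timing.

To see this, cut the execution into finite non-empty blocks such that every message and meal originating in one block is completed by the end of the next block or, if it is never completed, is accounted for by a crash by then. Now place the $k$-th block inside the interval $(kd/2,(k+1)d/2)$.

## 3. Failure Locality and Response Time

**Definition 3.1.** An algorithm is *safe* iff in no execution two neighbours eat simultaneously. It has *failure locality $m$* iff, in every execution, a hungry process eventually eats unless some process within distance $m$ of it crashes.

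**Definition 3.2.** An algorithm has *failure locality $m$ with response time $T$* iff the following holds in every execution timed with bound $d$. If $p$ becomes hungry at time $t$ and remains so until $t'$, and no process within distance $m$ of $p$ crashes by $t'$, then $t'-t\le T\cdot d$.

By Observation 2.3, the second property implies failure locality $m$ in all executions. Note that the time bound has to hold regardless of crashes beyond distance $m$. On a clique of $\Delta+1$ processes all meals are taken one after the other, so no algorithm achieves $T<\Delta$ on all graphs.

It is instructive to see why the two measures pull in opposite directions. The algorithms of [TB94, AKW10] let a process that is held up yield to its neighbours, and ensure fairness by lowering the priority of a process that has eaten. Such priorities can form chains as long as the network, and a disturbance at one end of a chain can travel all the way to the other. Priorities based on colours admit only short chains, but are unfair. Fairness is then restored by *doorways*, at which a newcomer waits for neighbours that came earlier. Every doorway, however, carries the effect of a crash one step further. This accounts for the localities 3 and 4 in [CS95].

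## 4. The Ticket Algorithm

### 4.1 Records and tickets

Every process maintains a *record*, which it changes only in *updates*. The record contains

- the number of updates performed so far,
- a flag, which is *busy* or *idle*,
- an *era number*,
- a counter $\mathit{ahead}[x]$ for each neighbour $x$,
- a set $D$ of pairs $(x,e)$, where $x$ is a neighbour and $e$ an era number,
- a list $L$ of versions, and
- a finite set of tickets.

Initially the record is idle, all numbers are 0, and the sets and the list are empty. A process *defers to* $x$ iff its set $D$ contains a pair $(x,e)$.

A *version* of a process is a value of its record. It is *created* by an update (or is the initial one), and is *current* until the next update *supersedes* it. It is named by its process and its update count. Where a record refers to other versions, or to tickets of other processes, it stores only their names.

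A *ticket* $a$ has a unique name, an owner, a *stage* 0, 1 or 2, and three sets:

- $S(a)$, the versions that $a$ *suspects*,
- $W(a)$, the tickets that are *predecessors* of $a$, and
- $B(a)$, the versions that *block* $a$.

The sets $S(a)$ and $W(a)$ are fixed when $a$ is created. Predecessors of $a$ will always have been created before $a$.

**Definition 4.1.** Let $a$ and $b$ be tickets of neighbouring processes. Then $a$ *outranks* $b$ iff either $a\in W(b)$, or neither ticket is a predecessor of the other and the owner of $a$ has the smaller colour.

Exactly one of $a$ and $b$ outranks the other.

### 4.2 Collects and attempts

In a *collect*, a process $p$ sends a query to each neighbour. The neighbour asks all its own neighbours for their records, which they supply at once. When all of these have arrived, it returns them to $p$ together with its own record. The collect is complete when all neighbours have answered. Then $p$ has *read* one version of each process in its vicinity; if several versions of a process are reported, it takes the latest. Processes serve the collects of others at all times, whatever else they are doing or waiting for.

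In an *attempt*, a process sends to all neighbours a *bid*, which contains its colour and a non-empty set of its tickets. An attempt *prevails* over an attempt of a neighbour iff one of its tickets outranks all tickets of the other, or neither attempt has such a ticket and its owner has the smaller colour. Exactly one of the two prevails.

An attempt is *open* until it is won or lost. A process that receives a bid reacts as follows.

1. If it is eating, it sends a *grant* when the meal ends.
2. Otherwise, if it has an open attempt that prevails over the bidder's, it sends a *refusal*.
3. Otherwise it sends a grant, and if it has an open attempt, that attempt is *lost*.

An open attempt is also lost when a refusal for it arrives. It is *won* when grants for it have arrived from all neighbours, and in that step its owner begins to eat. Messages carry the serial number of their collect or attempt. Answers to attempts that are no longer open are ignored.

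A hungry process repeats the following, without pausing between the parts, until it wins an attempt.

> Perform a collect. Perform an *ordinary update*. If there now are tickets at stage 2, start an attempt with all of them, in the same step as the update, and wait until it is won or lost.

In the step that ends the meal, the process performs a *closing update*. The period from becoming hungry to the closing update is a *session*.

### 4.3 Updates

Let $C$ be the set of versions just read by $p$. An ordinary update of $p$ consists of the following, in this order.

**(U1)** If this is the first update of the session, become busy, increment the era number, and let $D$ consist of the pairs $(x,e)$ such that $x$ is a neighbour that is busy in $C$, with era number $e$.

Otherwise, remove from $D$ each pair $(x,e)$ such that $x$, according to $C$, is idle or has an era number other than $e$. If $p$ still defers to a process whose version in $C$ is not in $L$, increment the era number.

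**(U2)** Delete from $L$ the versions that are not in $C$, and discard all tickets that suspect a deleted version. Append to $L$, in order of identifiers, the busy versions in $C$ that are not yet in $L$.

**(U3)** If the counter $\mathit{ahead}[p]$ of some neighbour is larger in $C$ than in the previous collect of this session, discard all tickets at stages 0 and 1. We call this a *recall*.

**(U4)** Consider each prefix of $L$, possibly empty, that contains the versions of all processes to which $p$ defers. Unless some ticket suspects exactly the versions in this prefix, create a ticket $a$ that does. It is at stage 0, with $B(a)=\emptyset$. The set $W(a)$ consists of all tickets that are at stage 1 or 2 in the neighbours' versions in $C$.

**(U5)** Move a ticket $a$ from stage 0 to stage 1 if each $b\in W(a)$ meets one of the following conditions, where $v\in C$ is the version of the owner of $b$:

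- $b$ does not occur in $v$;
- $v\in S(a)$;
- in $v$, the ticket $b$ is at stage 1 and $B(b)\cap S(a)\neq\emptyset$.

**(U6)** For each ticket $b$ now at stage 1, let $B(b)$ be the set of neighbours' versions $v\in C\setminus S(b)$ that contain a ticket $a$ at stage 2 with $b\notin W(a)$. If $B(b)=\emptyset$, move $b$ to stage 2.

In a closing update, $p$ increments $\mathit{ahead}[x]$ for each neighbour $x$ to which it does not defer. It then discards all tickets, empties $D$ and $L$, and becomes idle.

An *era* of $p$ is a maximal sequence of consecutive ordinary updates resulting in the same era number. It lies within one session.

**Observation 4.2.**

(a) After an ordinary update, $L$ consists of the busy versions just read. The tickets suspect distinct prefixes of $L$, so there are at most $\Delta^2+1$ of them.

(b) After the first update of a session, $D$ only shrinks. Hence, if $p$ defers to $x$, every ticket of $p$ suspects some version of $x$.

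(c) Each version in $S(a)$ was read for the update that created $a$. Stages never decrease, and a discarded ticket never returns.

### 4.4 The idea behind the construction

Disregard the suspicions for a moment. Then stages 0 and 1 are two doorways. At stage 0 a ticket waits for a fixed set of predecessors to disappear. At stage 1 it waits until no neighbour is at stage 2. Consequently, tickets that compete by colour have reached stage 2 at almost the same time, and their competition is settled in time $O(\chi)$.

A ticket that suspects a version bets that this version will never be superseded. It passes everything that would then be frozen. If the bet is wrong, the ticket is soon discarded. Until then it neither blocks nor outranks the predecessors it has passed. A process cannot know which bet is right, but versions that are never superseded drift to the front of $L$. So, shortly after a process in the vicinity has halted, some prefix of $L$ is again exactly right.

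The set $D$ is a third doorway, which limits the number of recalls in an era. Recalls ensure that a ticket does not remain at stage 1 while one neighbour after another eats. This keeps the wait at stage 0 short, so that starting afresh with a new hypothesis costs only time $O(\chi)$.

## 5. Reasoning about Versions

This section contains all arguments about individual messages. It establishes safety, and four properties of versions on which the rest of the analysis is based.

**Proposition 5.1.** The ticket algorithm is safe.

*Proof.* Directly after a step in which a process sends a grant, it is not eating and has no open attempt. Suppose that neighbours $p$ and $q$ eat simultaneously, having won attempts $\alpha$ and $\beta$. The grant of $q$ for $\alpha$ was sent after the start of $\alpha$ and before the meal of $p$. Had $\beta$ started before this grant, the meal of $q$ would have been over once the grant was sent. So $\beta$ started after $\alpha$. By symmetry $\alpha$ started after $\beta$, a contradiction. ∎

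From here on we fix a timed execution, and choose the unit of time so that $7d=1$.

**Definition 5.2.** A version is *final* iff it is busy and never superseded. A ticket is *sound* iff all versions it suspects are final.

A process has at most one final version. It need not have crashed to have one; it may be waiting for an answer that never comes.

**Lemma 5.3.**

**(V1)** A version read for an update at time $t$ was current at some moment in $(t-1,t)$ that is later than the previous update of the reader.

**(V2)** A busy version created at time $t$ is final or is superseded by $t+1$.

**(V3)** If $p$ starts an attempt at time $t$, and $p$ has a next update, which is ordinary, then some neighbour starts an attempt during $[t-1,t+1]$ that prevails over it.

**(V4)** If a final version of $p$ is created at time $t$, then some process within distance 2 of $p$ crashes during $[t-1,t+1]$. Moreover, if $p$ becomes hungry at time $t$, it performs an update by $t+1$ unless some process within distance 2 has crashed by then.

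*Proof.* A collect consists of four successive layers of messages. So it is completed within time $4d$ or never, and in the latter case some process within distance 2 has crashed by the end of that period. Conversely, every process within distance 2 takes part in it. Hence a collect that starts after one of them has crashed is never completed. This yields (V1) and the second part of (V4).

Now let $p$ start an attempt $\alpha$ at time $t$. A bid, the remainder of a meal, and an answer each take at most $d$ or are never completed. So if $\alpha$ is won, this happens by $t+3d$. Furthermore:

$(*)$ If $\alpha$ is still open after $t+3d$, then $p$ or a neighbour of $p$ has crashed by $t+3d$.

In the situation of $(*)$, process $p$ never updates again: it cannot win $\alpha$, and it cannot complete a later collect.

After an ordinary update at time $t$, the next update, if any, therefore occurs by $t+4d$ when there is no attempt or the attempt is won, and by $t+7d$ when it is lost. This is (V2). A next update does occur if no process within distance 2 crashes by $t+7d$. None of these processes crashed before $t-4d$, as the collect for the update at $t$ was completed. This proves the first part of (V4).

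Under the assumptions of (V3), $\alpha$ is lost by $t+3d$. If it is lost on receipt of a bid, that bid belongs to a prevailing attempt started during $[t-d,t+3d]$. Otherwise it is refused by a neighbour $q$ with a prevailing attempt $\beta$, open at some moment in $(t,t+d]$. Had $\beta$ started before $t-3d$, then by $(*)$ some process within distance 1 of $q$ would have crashed before $t$, and $p$ could not complete its next collect. So $\beta$ started during $[t-3d,t+d]$. ∎

We use (V1) and (V2) throughout, often tacitly. In particular, consecutive updates within a session are at most 1 apart, and a busy version that is current more than 1 after its creation is final.

**Observation 5.4.** A process that has read a final version reads it in all its later collects. Hence:

(a) A sound ticket can be discarded only by a closing update or, at stage 0 or 1, by a recall.

(b) Once a ticket at stage 1 is blocked by a final version, it remains at stage 1, blocked by that version, until it is discarded.

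For (b), note that whether a version $v$ that is read blocks $b$ depends only on $v$, on the name of $b$, and on $S(b)$.

## 6. The Correctness Proof

**Theorem 6.1.** Let $q$ become hungry at time $t$ and remain so until $t'$. Suppose that no process within distance 2 of $q$ crashes by $t'$, and that at most $f$ processes within distance 5 of $q$ crash during $[t,t']$. Then $t'-t<2E+5$, where
$$E:=(8\chi+28)\bigl(\Delta+\min(f,\Delta^2)+1\bigr).$$

*Proof.* We first bound the lifetimes of tickets, and then the duration of eras. The claims below concern arbitrary processes, including those close to a crash.

**Claim 1.** An unsound ticket created at time $u$ occurs in no version created after $u+2$.

*Proof.* It suspects a busy version that was created before $u$ and is superseded by $u+1$. An ordinary update after $u+2$ does not read that version, so by (U2) the ticket does not survive it. No ticket survives a closing update. ▪

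**Claim 2.** Let $p$ have colour $c$, and let its ticket $b$ reach stage 2 at time $u$. Then $b$ occurs in no version created after $u+4c$.

*Proof.* We apply induction on $c$. Suppose $b$ occurs in a version created at time $z>u+4c$. By Claim 1, $b$ is sound. Put $y:=u+4(c-1)+1$. We first show:

$(\dagger)$ If a neighbour $r$ of $p$ creates a version during $(y,z]$, then no ticket at stage 2 in that version outranks $b$.

Suppose $a$ is such a ticket. By Definition 4.1 there are two cases.

*Case 1: $a\in W(b)$.* Let $v$ be the version of $r$ that $p$ read when $b$ left stage 0, which happened by time $u$. The ticket $a$ occurs in the version of $r$ read when $b$ was created, and also in one created after $u$. So it occurs in $v$. By (U5), either $v\in S(b)$, or in $v$ the ticket $a$ is at stage 1 and blocked by a member of $S(b)$. All members of $S(b)$ are final. The first possibility is excluded because $r$ updates after $u$. The second is excluded by Observation 5.4(b), because $a$ reaches stage 2.

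*Case 2: $a\notin W(b)$, $b\notin W(a)$, and the colour of $r$ is smaller than $c$.* Let $a$ reach stage 2 at time $u_a\le z$. By induction $y<u_a+4(c-1)$, so $u_a>u+1$. The version $v$ of $p$ read for the update at $u_a$ was thus current at a moment in $(u,z)$, and contains $b$ at stage 2. It did not block $a$, although $a\notin W(b)$. So $v\in S(a)$ by (U6). But then $v$ was read when $a$ was created, and (U4) gives $b\in W(a)$, a contradiction.

This proves $(\dagger)$. Now let $u^*\le y+2$ be the time of the first update of $p$ after $y+1$. It starts an attempt containing $b$. We have $y<u^*-1$ and $u^*+1\le u+4c<z$. By $(\dagger)$, the ticket $b$ outranks all tickets in all attempts that neighbours start during $[u^*-1,u^*+1]$, so none of these attempts prevails. By (V3) the next update of $p$ is a closing one. It discards $b$ before $z$, a contradiction. ▪

The next claim says that a ticket past stage 0 can persist only if it names a reason for which others may pass it.

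**Claim 3.** Let a ticket $b$ of $p$ leave stage 0 at time $u$. In every version that contains $b$ and is created after $u+4\chi+8$, the ticket $b$ is at stage 1 and is blocked by a final version.

*Proof.* Let such a version be created at time $z$. Let $u_1\le u+6$ be the time of the first update of $p$ after $u+5$. By Claim 2, $b$ is still at stage 1 after this update. So it is blocked by a version $w$ of a neighbour $r$, which contains a ticket $a$ at stage 2 with $b\notin W(a)$. If $w$ is final, Observation 5.4(b) concludes the proof.

So assume $w$ is not final. As it was current after $u+4$, it was created after $u+3$. The ticket $a$ was created by $u+1$. Otherwise the version of $p$ read at its creation would have been current during $(u,u_1)$, and we would have $b\in W(a)$. By Claim 1, $a$ is therefore sound. By Observation 5.4(a), it remains in the record of $r$ until the closing update of that session, if there is one.

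In $w$, process $r$ does not defer to $p$. Otherwise $a$ would suspect a version of $p$ created before $u_1$, by Observation 4.2(b), and no such version is final. Since $D$ only shrinks, the closing update of $r$, if it occurs, increments $\mathit{ahead}[p]$.

Now consider the versions of $r$ that $p$ reads for its updates from $u_1$ up to $z$. All of them are created after $u$, so none is in $S(b)$. As long as they contain $a$, they block $b$ and keep it at stage 1. The first one without $a$ would show an increased counter $\mathit{ahead}[p]$, and the resulting recall would discard $b$. Hence all of them contain $a$.

In particular, after the update at $z$ the ticket $b$ is at stage 1 and is blocked by a version $w'$ containing $a$. As $a$ reached stage 2 before $u_1$, Claim 2 shows that $w'$ was created by $u+4\chi+6$. It was current after $z-1>u+4\chi+7$. So it is final. ▪

We turn to eras. An era *begins* with its first update. It *covers* an interval $[u,u']$ iff it has an update at or before $u$ and an update at or after $u'$.

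**Claim 4.** Let an era of $p$ begin at time $s$, and consider its updates from time $s+2$ onwards.

(a) If $p$ defers to $x$ after such an update, then the version of $x$ read for it is final.

(b) At most $\Delta$ of these updates perform a recall.

*Proof.* (a) Process $p$ has deferred to $x$ since $s$, and its era number has not changed. By (U1) and Observation 4.2(a), it has read the same busy version of $x$ all along. This version was created before $s$ and was current after $s+1$.

(b) Let $s'$ be the time of any update of the era. A neighbour $x$ increments its counter $\mathit{ahead}[p]$ at most once during $[s,s']$. For a second increment would close a session of $x$ lying entirely within $[s,s']$. All collects of that session find $p$ busy, with one and the same era number. So $x$ defers to $p$ up to its closing update, and does not increment the counter.

A recall at a time $u\in[s+2,s']$ is caused by an increment between two consecutive readings of a neighbour's record, both within $(u-2,u)$. Different recalls are caused by different increments. So there are at most $\Delta$ of them. ▪

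**Claim 5.** Let $M:=8\chi+25$. Suppose an era of $p$ begins at time $s$ and covers $[j,j+M]$, where $j\ge s+2$. Then during $[j,j+M]$ either $p$ performs a recall, or a process in the vicinity of $p$ creates a final version.

*Proof.* Suppose neither happens. Let $F$ be the set of final versions that processes in the vicinity of $p$ create by time $j+M$. All of them are created before $j$. All updates of $p$ chosen below lie in $[j,j+M]$, and hence belong to the era.

*A ticket with the right hypothesis appears.* Let $u_1\le j+2$ be the time of the first update after $j+1$. After it, $L$ contains all of $F$. The other entries of $L$ are not final, and are superseded by $u_1+1$. Let $u_2\le j+5$ be the time of the first update after $u_1+2$. After that update those other entries have been deleted. The members of $F$ are never deleted, and newer entries are appended behind them. So $F$ now forms a prefix of $L$.

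By Claim 4(a), this prefix contains the versions of all processes to which $p$ defers. By (U4), $p$ has a ticket $a$ with $S(a)=F$. It is sound, so by Observation 5.4(a) it is retained throughout $[u_2,j+M]$.

*This ticket leaves stage 0.* Let $u_3\le j+4\chi+16$ be the time of the first update after $j+4\chi+15$, and suppose $a$ is still at stage 0 before it. Take any $b\in W(a)$; it left stage 0 before $j+5$. Let $v$ be the version of its owner read for the update at $u_3$, and assume $b$ occurs in $v$. The version $v$ was current after $j+4\chi+14$.

- If $v$ was created by $j+4\chi+13$, it is final. Hence $v\in F=S(a)$.
- Otherwise Claim 3 applies. In $v$, the ticket $b$ is at stage 1 and is blocked by a final version $w$ of a neighbour of its owner. As $w$ was created before $u_3$, and $p$ updates at $u_3$, it is not a version of $p$. So it belongs to a process in the vicinity of $p$, and $w\in F=S(a)$.

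Thus the condition of (U5) is met, and $a$ has left stage 0 by time $u_3$.

*This ticket cannot persist.* The first update of $p$ after $u_3+4\chi+8$ occurs by $j+M$. By Claim 3, after this update $a$ is blocked by a final version of a neighbour, that is, by a member of $F=S(a)$. However, (U6) ensures $B(a)\cap S(a)=\emptyset$. ▪

**Claim 6.** No era of a process $p$ covers an interval of length $E$ during which at most $f$ processes within distance 4 of $p$ crash.

*Proof.* Suppose otherwise. Omitting its left endpoint, cut the interval into $\Delta+\min(f,\Delta^2)+1$ disjoint slots $(u,u+M+3]$. With each slot associate the window $[u+2,u+M+2]$. Claim 5 applies to every window.

By Claim 4(b), at most $\Delta$ windows contain a recall. At most $\Delta^2$ windows contain the creation of a final version in the vicinity of $p$, since each process has at most one final version. By (V4), such a creation entails a crash within distance 4 of $p$ in the same slot, so there are also at most $f$ windows of this kind. Hence some window is of neither kind, contradicting Claim 5. ▪

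We can now prove the theorem. Assume $t'-t\ge 2E+5$. By (V4), the first update of the session of $q$ occurs at a time $t_0\le t+1$, and no version of $q$ created by $t'-1$ is final. So $q$ performs ordinary updates, at most 1 apart, from $t_0$ until after $t'-1$.

Let $(x,e)$ be a pair that $q$ puts into $D$ at time $t_0$. Era $e$ of $x$ began before $t_0$. The interval $[t_0,t_0+E]$ lies within $[t,t']$, and every process within distance 4 of $x$ is within distance 5 of $q$. By Claim 6, all updates of this era occur before $t_0+E$.

Let $t_1\le t+E+4$ be the time of the first update of $q$ after $t_0+E+2$. If $(x,e)$ is still in $D$ after this update, the version of $x$ just read stems from era $e$. It was created before $t_0+E$ and was current after $t_0+E+1$, so it is final. Consequently $q$ never again reads a new version of a process to which it defers in this session. By (U1), all its ordinary updates from $t_1$ up to $t'$ belong to one era.

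Since $t_1+E\le t'-1$, this era covers $[t_1,t_1+E]\subseteq[t,t']$. This contradicts Claim 6. ∎

Proposition 5.1 and Theorem 6.1 together give the result announced in the introduction.

**Corollary 6.2.** On every conflict graph, given a colouring with $\Delta+1$ colours, the ticket algorithm is safe and has failure locality 2 with response time $O(\Delta^3)$. If at most $f$ processes within distance 5 crash during the wait, the bound is $O(\Delta(\Delta+f))$. ∎

Crashes beyond distance 2 that occurred before the process became hungry do not enter the bound at all. On graphs of bounded degree the response time is constant, so there both measures are optimal, the response time up to a constant factor.

Finally, the colouring can be computed on demand. We use Linial's colour reduction [Lin92], which Balliu et al. [BFLOR24] have shown to tolerate asynchrony and crashes. We repeat the short argument for our model.

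**Corollary 6.3.** Suppose no colouring is given, but the processes know $\Delta$ and $N$, and have identifiers in $\{1,\dots,N\}$. Then there is a safe deterministic algorithm that has failure locality 2 with response time $O(\log^* N+\Delta^4)$.

*Proof.* By [Lin92] there are numbers $N=k_0,k_1,\dots,k_r$, with $r=O(\log^*N)$ and $k_r=O(\Delta^2)$, and for each $i<r$ there are sets $A_{i,1},\dots,A_{i,k_i}\subseteq\{1,\dots,k_{i+1}\}$, none of which is contained in the union of at most $\Delta$ of the others.

On first becoming hungry, a process sets $c_0$ to its identifier. For $i=0,\dots,r-1$ it then asks its neighbours for their values $c_i$. They answer at once, possibly that they have none yet. The process takes as $c_{i+1}$ the least element of $A_{i,c_i}$ that lies in no set $A_{i,c}$ with $c$ a reported value.

Of two neighbours that both complete round $i$, the one that fixed its value $c_i$ later learns that of the other. By induction on $i$, the choice is therefore always possible, and neighbours never hold equal values $c_i$. Unless it or a neighbour crashes, a process obtains its colour $c_r$ within time $2rd$.

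Until then its record is idle and it grants all bids, so as far as the ticket algorithm is concerned it is thinking. Colours are used only by processes that own tickets. Hence Proposition 5.1 and Theorem 6.1 apply, with $\chi=O(\Delta^2)$. ∎

## 7. Conclusion

We have shown that confining crashes to the smallest possible radius does not force the response time to grow with the size of the network. As long as at most $O(\Delta)$ nearby processes crash during a wait, the quadratic response time that [CS95] obtained with failure locality 4 is available with failure locality 2.

Several questions remain. There is a gap between the lower bound $\Delta$ and our bound $O(\Delta^3)$, and we do not know whether the number of crashes has to enter the response time at all. We have not bounded the number of messages per session. Only hungry processes initiate communication, and a collect or an attempt takes $O(\Delta^2)$ messages, but a process whose surroundings are fast may poll arbitrarily often. It is open whether our result can be obtained with bounded counters and boundedly many messages. Lastly, Definition 3.2 assumes, as is customary, that the surviving processes beyond distance 2 respect the delay bound. We do not know whether a polynomial response time is possible when they may be arbitrarily slow.

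Response times independent of the network size go back to Lynch [Lyn81]. The dependence on local parameters was improved by Styer and Peterson [SP88], and made polynomial by Awerbuch and Saks [AS90]. Choy and Singh [CS95] combined a polynomial bound with constant failure locality. Theirs is the construction closest to ours: stages 0 and 1, followed by a competition decided by colours, are a form of their double doorway. The notion of a doorway stems from Lamport [Lam74]. What we add is a way of passing doorways under several hypotheses at once, together with the ranking by predecessors, the eras and the recalls that make this harmless and fast.

Failure locality 2 was attained by Choy and Singh [CS96] and by Tsay and Bagrodia [TB94], and later by Sivilotti, Pike and Sridhar [SPS00] and by Attiya, Kogan and Welch [AKW10]. The last of these papers also treats mobile networks, which we do not consider. Our attempts borrow from this line of work the principle that a process may be preempted until it actually eats. They use the permission messages of Ricart and Agrawala [RA81]. Separating a simple safe mechanism from one that ensures progress is familiar from contention management [HLM03].

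Counting steps instead of using time-outs is the idea of the heartbeat failure detector of Aguilera, Chen and Toueg [ACT97]. Ordering processes by when they were last heard from, so that the crashed ones gather at one end, is also a known device; see for instance Bonnet and Raynal [BR10]. We assume no failure detector. With an eventually perfect one, Pike and Sivilotti [PS04] reduce the failure locality to 1.

Related locking problems have been studied in other models. Ben-David and Blelloch [BB22] give randomised wait-free locks for shared memory, where processes can help to complete each other's critical sections. Chaturvedi, Daymude and Richa [CDR25] analyse randomised local mutual exclusion in anonymous dynamic networks without crashes, and obtain a bound that depends on $n$.
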